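\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{prob}[theo]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\amb}{amb}
\DeclareMathOperator{\wst}{wst}
\DeclareMathOperator{\df}{def}

\title{The semi-inducibility of almost all red-blue graphs}
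\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semi-inducibility problem asks for the largest density of a red-blue graph $H$ in a large red-blue complete graph. We determine this density, to first order in the exponent, for a random red-blue graph with $h$ vertices and any average degree $d\geq 1$. The uniformly random colouring attains the optimal exponent up to a sharp threshold at $d=\frac12\log_2 h$. Beyond the threshold it is beaten by blow-ups of quotients of $H$.

For $d\geq C\sqrt h\ln h$ we prove that the semi-inducibility is $(1+o(1))h^{-h}$ and that every large extremal graph is a blow-up of $H$. In particular, this holds for almost all red-blue graphs. Results of this kind were known for complete $H$, by work of Yuster and of Fox, Huang and Lee.
\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways to build a graph with many copies of a given pattern: choose it at random, or blow up the pattern. Deciding when either is optimal, and what replaces them when neither is, is a recurring task in extremal combinatorics. We study this question for the following problem of Basit, Granet, Horsley, K\"undgen and Staden~\cite{BGHKS}. A \emph{red-blue graph} is a graph with a colour, red or blue, on each edge.

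\begin{prob}[The semi-inducibility problem]\label{prob:si}
For a red-blue graph $H$ on $h$ vertices, let $\max(H,n)$ be the largest number of copies of $H$ in a red-blue $K_n$. Find $\max(H):=\lim_{n\to\infty}\max(H,n)/n^h$ and describe the extremal graphs.
\end{prob}

When $H$ is complete this is the inducibility problem of Pippenger and Golumbic~\cite{PG}, which is open already on four vertices. An answer for every $H$ is therefore out of reach. We give an answer for typical $H$ of every density.

\subsection{Main results}

It is convenient to count labelled copies, so we set $\lambda(H):=|\Aut(H)|\max(H)$. The random colouring and the balanced blow-up give, respectively,
\begin{equation}\label{eq:trivial}
\lambda(H)\geq 2^{-e(H)}\qquad\text{and}\qquad \lambda(H)\geq\max(H)\geq h^{-h}.
\end{equation}
Let $\HH(h,d)$ be the red-blue graph on $h$ vertices in which each pair is an edge with probability $p:=d/h$ and each edge gets a uniformly random colour, all independently. Here $d$ may depend on $h$, and \emph{whp} means with probability tending to $1$ as $h\to\infty$. Throughout,
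\[D:=\tfrac12\log_2 h.\]

\begin{theo}\label{th:main}
Let $1\leq d\leq h$ and $H\sim\HH(h,d)$. Then whp $\lambda(H)=2^{-(1+o(1))\Phi h}$, where
\[
\Phi=\begin{cases}
d/2 &\text{if } d\leq D,\\[2pt]
\left(1-\frac{D}{2d}\right)\log_2\bigl(d\sqrt h\bigr) &\text{if } D<d\leq\sqrt h,\\[2pt]
\log_2h &\text{if } d>\sqrt h.
\end{cases}
\]
\end{theo}

The first and third cases match the two bounds in~\eqref{eq:trivial}. Those bounds cross at $d\approx4D$, but the random colouring stops being optimal at a quarter of this value.

\begin{theo}\label{th:threshold}
For every $\eps\in(0,1)$ there is $\eta>0$ such that whp $H\sim\HH(h,d)$ satisfies the following.
\begin{enumerate}
\item[(i)] If $d\leq(1-\eps)D$, then $\lambda(H)=2^{-e(H)+o(h)}$.
\item[(ii)] If $d\geq(1+\eps)D$, then $\lambda(H)\geq2^{-(1-\eta)e(H)}$.
\end{enumerate}
\end{theo}

Below the threshold only the colours need to be random. The next result applies, for instance, to almost every colouring of a long path or cycle.

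\begin{theo}\label{th:sparse}
Fix $\eps\in(0,1)$. Let $F$ be any graph on $h$ vertices with maximum degree at most $(1-\eps)D$, and let $H$ be a uniformly random red-blue colouring of $F$. Then whp $\lambda(H)=2^{-e(H)+o(h)}$.
\end{theo}

For large $d$ we find the asymptotic value itself, together with the structure of the extremal graphs. A red-blue complete graph is a \emph{blow-up} of $H$ if it has a vertex partition $(V_v)_{v\in V(H)}$ in which, for each $uv\in E(H)$, all edges between $V_u$ and $V_v$ have the colour of $uv$.

\begin{theo}\label{th:exact}
There is a constant $C$ such that if $d\geq C\sqrt h\ln h$, then whp $H\sim\HH(h,d)$ satisfies
\[\max(H)=\lambda(H)=\bigl(1+O(h^{-20})\bigr)h^{-h},\]
and, for all sufficiently large $n$, every red-blue $K_n$ with $\max(H,n)$ copies of $H$ is a blow-up of $H$ with parts of size $(1+O(h^{-10}))n/h$.
\end{theo}

The uniform distribution on labelled red-blue graphs is $\HH(h,2h/3)$, so Theorem~\ref{th:exact} covers almost all red-blue graphs. Its conclusion fails for $d\leq\sqrt{h\ln h}$ (see Section~\ref{sec:conc}). Table~\ref{table} collects the results.

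\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\small
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Range} & $\lambda(H)$ & \textbf{Construction} & \textbf{Reference}\\ \hline\hline
$1\leq d\leq D$ & $2^{-(1+o(1))e(H)}$ & Random colouring & Section~\ref{sec:sparse}\\ \hline
$D<d\leq\ln^3h$ & $h^{-(\frac12-\frac D{4d}+o(1))h}$ & Greedy quotient & Section~\ref{sec:sparse}\\ \hline
$\ln^3h\leq d\leq\sqrt h$ & $\bigl(d\sqrt h\bigr)^{-h}(\ln h)^{O(h)}$ & Balanced quotient & Section~\ref{sec:mid}\\ \hline
$d\geq\sqrt h$ & $h^{-h}(\ln h)^{O(h)}$ & Blow-up & Section~\ref{sec:mid}\\ \hline
$d\geq C\sqrt h\ln h$ & $(1+o(1))h^{-h}$ & Blow-up & Section~\ref{sec:dense}\\ \hline
\end{tabular}
\medskip
\caption{The semi-inducibility of $H\sim\HH(h,d)$.}\label{table}
\end{table}

\section{Inducibility and random maximisers}

\subsection{The inducibility of almost all graphs}

The case $d=h$ is the inducibility problem for a uniformly random graph. Yuster~\cite{Yuster} and, independently, Fox, Huang and Lee~\cite{FHL} showed that iterated blow-ups are then asymptotically extremal. This is the earlier work closest to ours, and for $d=h$ it is more precise than Theorem~\ref{th:exact}. Cairncross, Mizgerd and Mubayi~\cite{CMM} proved analogous results for rainbow graphs.

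Yuster's proof fixes the images of $O(\log h)$ vertices whose neighbourhoods distinguish all other vertices of $H$. When $d=h^{1-\Omega(1)}$, a set of this size has no edges at all to most vertices, and we use an entropy argument instead. Our notion of rigidity in Section~\ref{sec:dense} plays the role of his strong asymmetry.

\subsection{When is a random colouring optimal?}

The role of random constructions in these problems was raised by Even-Zohar and Linial~\cite{EL}, and again in~\cite[Section~9.2]{BGHKS}. Jain, Michelen and Wei~\cite{JMW} proved that a binomial random graph of density in $(0,1)$ never maximises the induced density of a graph on at least three vertices. When $H$ is not complete a random colouring can be optimal, as for the $4$-cycle with one blue edge~\cite{BGHKS} and the alternating $6$-cycle~\cite{CN}. Theorems~\ref{th:threshold} and~\ref{th:sparse} show that, in the exponent, this is the typical behaviour of sparse graphs, and they locate where it ends.

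\subsection{Other results on semi-inducibility}

Previous work on Problem~\ref{prob:si} treats small graphs and special families. These include alternating paths~\cite{BGHKS,CCN}, alternating cycles of length divisible by four~\cite{BGHKS}, and graphs on four vertices~\cite{BGHKS,BP,Deng}. Balogh, Lidick\'y, Mubayi, Pfender and Volec~\cite{BLMPV} study the version in which the red density is prescribed.

\section{Preliminaries}

\subsection{Organisation and proof ideas}

All our constructions come from partitions of $V(H)$, through Lemma~\ref{lm:block}. The difficulty with upper bounds is that the host graph is chosen after $H$ and has unbounded size, so a union bound over hosts is not available.

In Section~\ref{sec:sparse} we shrink the host by sampling until it can be described with $o(h)$ bits. The sample has about $\sqrt h=2^D$ vertices, which explains the threshold. For larger $d$ we reveal part of a random copy of $H$ and study the conditional distributions of its vertices (Lemma~\ref{lm:pin}). The number of copies is then controlled by how many different vertices of $H$ one host vertex can represent. Section~\ref{sec:mid} bounds this number and completes Theorems~\ref{th:main} and~\ref{th:threshold}. Section~\ref{sec:dense} shows that for dense $H$ it is essentially one, and deduces Theorem~\ref{th:exact} by recolouring edges as in~\cite{BGHKS}.

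\subsection{Notation}

The graph $H$ has vertex set $V$ of size $h$, which we assume to be large. The host $G$ is a red-blue complete graph on a set $\Omega$ of size $n$. A pair $(y,z)\in\Omega^2$ is \emph{wrong for} $uv\in E(H)$ if $y=z$ or if $yz$ and $uv$ have different colours. A map $x\colon V\to\Omega$ is a \emph{homomorphism} if $(x_u,x_v)$ is wrong for no edge $uv$. We write $t(H,G)$ for the proportion of maps that are homomorphisms. All implicit constants are absolute, and $a_+:=\max\{a,0\}$.

Entropy $\Ent$, mutual information $\mathbf I$ and relative entropy $\KL(\cdot\|\cdot)$ use natural logarithms. We write $\KL(\mu)$ for relative entropy with respect to the uniform distribution.

\subsection{Inequalities}

Besides the inequalities of Markov, Jensen and Chernoff, and the data processing inequality, we use two forms of Gibbs' inequality. For a random variable $Y$ and positive weights $w$,
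\begin{equation}\label{eq:gibbs}
\Ent(Y)\leq\ln\sum_yw(y)-\E\ln w(Y),
\end{equation}
and for distributions $\mu,\mu'$ and a function $f$,
\begin{equation}\label{eq:dv}
\E_\mu f\leq\KL(\mu\|\mu')+\ln\E_{\mu'}\ee^f.
\end{equation}

\subsection{General results}

Replacing all vertices of $G$ by sets of the same size does not decrease $t(H,G)$, and almost all maps into a large host are injective. This gives the following.

\begin{fact}\label{fact}
We have $\lambda(H)=\sup_Gt(H,G)$. In particular, adding edges to $H$ cannot increase $\lambda(H)$.
\end{fact}

\begin{lemma}[{\cite[Lemma~3.3]{BGHKS}}]\label{lm:twin}
There is $c=c(h)$ such that, for large $n$, every vertex of a red-blue $K_n$ with $\max(H,n)$ copies of $H$ lies in at least $(1-c/n)\,h\max(H,n)/n$ of them.
\end{lemma}

Given a partition $\mathcal P$ of $V$, a \emph{block} is the set of edges of $H$ between two classes or inside one class. Let $\mix(\mathcal P)$ be the number of edges lying in blocks that contain both colours.

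\begin{lemma}\label{lm:block}
If $(w_P)_{P\in\mathcal P}$ are positive weights with sum at most $1$, then
\[\lambda(H)\geq2^{-\mix(\mathcal P)}\prod_{P\in\mathcal P}w_P^{|P|}.\]
\end{lemma}

\begin{proof}
Assign to each class $P$ its own set of $\lfloor w_Pn\rfloor$ host vertices. For each nonempty monochromatic block, give its colour to all corresponding host edges. Colour the other edges uniformly at random. An injection that sends each class into its set is a homomorphism with probability $2^{-\mix(\mathcal P)}$. Now let $n\to\infty$.
\end{proof}

Suppose that $d\leq\sqrt h$, and fix a partition of a subset of $V$ into classes of size at most $\sqrt h/d$. For $H\sim\HH(h,d)$, counting pairs of edges in a common block gives
\begin{equation}\label{eq:mix}
\E\mix\leq\binom h2\frac h{d^2}\,p^2\leq h.
\end{equation}

\subsection{States and pinning}

\begin{defn}[State]
A \emph{state} is a family $\nu=(\nu_v)_{v\in V}$ of probability distributions on $\Omega$. Let $\bv$ be uniform on $V$, let $\by$ be drawn from $\nu_{\bv}$, and let $\bar\nu$ be the law of $\by$. The \emph{ambiguity}, \emph{waste} and \emph{error} of $\nu$ are
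\[
\amb(\nu):=\Ent(\bv\mid\by),\qquad \wst(\nu):=\KL(\bar\nu),\qquad
\err(\nu):=\frac1h\sum_{uv\in E(H)}(\nu_u\times\nu_v)(\text{wrong for }uv).
\]
\end{defn}

Computing $\mathbf I(\bv;\by)$ in two ways shows that
\begin{equation}\label{eq:state}
\ln h-\frac1h\sum_v\KL(\nu_v)=\amb(\nu)-\wst(\nu).
\end{equation}

The next lemma adapts two known ideas. One is that conditioning on random coordinates reduces correlations, due to Montanari~\cite{Mon} and to Raghavendra and Tan~\cite{RT}. The other is the area identity from coding theory (see~\cite{MMU}).

\begin{lemma}\label{lm:pin}
Let $X$ be any random homomorphism from $H$ to $G$. There are random states $\nu^\theta$, for $\theta\in[0,1]$, and a polynomial $g$, non-increasing on $[0,1]$, such that
\begin{enumerate}
\item[(i)] $\int_0^1g=\ln h-\KL(X)/h$;
\item[(ii)] $g(\theta)=\E\amb(\nu^\theta)-\E\wst(\nu^\theta)$;
\item[(iii)] $\E\err(\nu^\theta)\leq2|g'(\theta)|$;
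\item[(iv)] $\E\nu_v^\theta=\nu_v^0$, and $\nu^0_v$ is the law of $X_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the vertices of $H$ independent uniform labels in $[0,1]$, independent of $X$, and let $S$ be the set of vertices with label below $\theta$. Let $\nu_v^\theta$ be the conditional law of $X_v$ given $X_{S\sm\{v\}}$, and put
\[g(\theta):=\ln\frac hn+\frac1h\sum_v\E_S\,\Ent(X_v\mid X_{S\sm\{v\}}).\]
Then (iv) is clear and (ii) follows from~\eqref{eq:state}. For (i), expand $\Ent(X)$ by the chain rule in the order of the labels and take expectations. Differentiating with respect to each inclusion probability gives
\[-g'(\theta)=\frac2h\sum_{\{u,v\}}I_{uv},\qquad\text{where }I_{uv}:=\E_S\,\mathbf I(X_u;X_v\mid X_{S\sm\{u,v\}})\geq0.\]
So for (iii) it suffices to prove $\E(\nu^\theta_u\times\nu_v^\theta)(B)\leq\ee I_{uv}$, where $B$ is the set of pairs wrong for the edge $uv$.

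Condition on $S$ and $X_{S\sm\{u,v\}}$. Let $\gamma$ be the conditional law of $(X_u,X_v)$, let $\gamma_0$ be the product of its marginals, and let $I:=\KL(\gamma\|\gamma_0)$. Since $\gamma(B)=0$, we have $I\geq-\ln(1-\gamma_0(B))\geq\gamma_0(B)$. Let $\gamma_1$ be the conditional mean of $\nu_u^\theta\times\nu_v^\theta$. If at most one of $u,v$ lies in $S$, then $\gamma_1=\gamma_0$. Otherwise $\gamma_1$ is the image of $\gamma$ under the channel which sends $(y,z)$ to the product of the laws of $X_u$ given $X_v=z$ and of $X_v$ given $X_u=y$. This channel fixes $\gamma_0$. In both cases $\KL(\gamma_1\|\gamma_0)\leq I$. Now~\eqref{eq:dv}, applied to the indicator of $B$, gives $\gamma_1(B)\leq I+(\ee-1)\gamma_0(B)\leq\ee I$. Averaging finishes the proof.
\end{proof}

\section{Graphs of polylogarithmic degree}\label{sec:sparse}

In this section we prove Theorem~\ref{th:sparse}, Theorem~\ref{th:threshold}(i), and Theorem~\ref{th:main} for $d\leq\ln^3h$.

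\subsection{Sampling the host}

A small sample of the host may contain no suitable image for some vertex of $H$. We therefore allow vertices to be left out, at a price $q$ each.

\begin{prop}\label{pr:sample}
Let $F$ be a graph on $V$ with maximum degree less than $\ln^4h$, let $H$ be a uniformly random red-blue colouring of $F$, and let $q:=h^{-1/2}\ln^6h$. Then whp
\[\lambda(H)\leq2^{o(h)}\sum_{A\subseteq V}q^{|A|}2^{-e(F-A)}.\]
\end{prop}

\begin{proof}
Let $\chi:=\lceil\ln^4h\rceil$ and $N:=\lceil\sqrt h/\ln^5h\rceil$, and partition $V$ into independent sets $W_1,\dots,W_\chi$ of $F$. For the moment fix $H$ and $G$. For distributions $\mu_1,\dots,\mu_\chi$ on $\Omega$, put
\[Z:=\sum_{A\subseteq V}q^{|A|}\,\PP(x\text{ restricts to a homomorphism of }H-A),\]
where the $x_v$ are independent and $x_v\sim\mu_i$ for $v\in W_i$. Initially each $\mu_i$ is uniform, so $Z\geq t(H,G)$.

Fix $i$. As $W_i$ is independent,
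\begin{equation}\label{eq:Z}
Z=\sum_\xi w(\xi)\prod_{v\in W_i}\bigl(q+\mu_i(B_v(\xi))\bigr).
\end{equation}
Here $\xi$ records which vertices outside $W_i$ are left out and where the others are mapped, the weight $w(\xi)\geq0$ does not depend on $\mu_i$, and $B_v(\xi)$ is the set of images of $v$ compatible with $\xi$. Replace $\mu_i$ by the empirical distribution $\hat\mu_i$ of $N$ independent samples from it, and call the new value $\hat Z$. For any set $B$, writing $a=\mu_i(B)$ and $\hat a=\hat\mu_i(B)$, we have
\[\E\ln\frac{q+\hat a}{q+a}\geq\E\frac{\hat a-a}{q+\hat a}=-\E\frac{(\hat a-a)^2}{(q+a)(q+\hat a)}\geq-\frac1{qN}.\]
Apply Jensen's inequality with $\xi$ weighted by its term in~\eqref{eq:Z}. This gives $\E\ln(\hat Z/Z)\geq-|W_i|/(qN)$, and we fix a sample that achieves this bound.

Do this for $i=1,\dots,\chi$ in turn. The colours between the samples define a \emph{table} $T$, that is, a red-blue complete $\chi$-partite graph with parts $\{i\}\times[N]$. If two samples coincide, we colour their edge red. Let $Z(H,T)$ be defined like $Z$, with host $T$ and with $\mu_i$ uniform on the $i$th part. We have shown that $Z(H,T)\geq\ee^{-h/(qN)}t(H,G)$. Hence, for every $H$,
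\[\lambda(H)\leq\ee^{h/\ln h}\max_TZ(H,T).\]
There are at most $2^{\chi^2N^2}=2^{o(h)}$ tables. For each fixed table, the mean of $Z(H,T)$ over the colours of $H$ is $\sum_Aq^{|A|}2^{-e(F-A)}$. The result follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:sparse} and~\ref{th:threshold}(i)]
The lower bounds are in~\eqref{eq:trivial}. The sum in Proposition~\ref{pr:sample} is at most $2^{-e(F)}\prod_v(1+q2^{\deg v})$. If all degrees are at most $(1-\eps)D$, then $q2^{\deg v}\leq h^{-\eps/2}\ln^6h=o(1)$, which proves Theorem~\ref{th:sparse}.

If $d\leq(1-\eps)D$, then by the Chernoff bound whp only $o(h)$ edges of $\HH(h,d)$ meet a vertex of degree above $(1-\eps/2)D$. Delete these edges and apply Fact~\ref{fact} and Theorem~\ref{th:sparse}.
\end{proof}

\subsection{A greedy quotient}

We next give a construction that matches Proposition~\ref{pr:sample} above the threshold. A set $U$ of about $hD/d$ vertices is embedded greedily, at the cost of one bit per edge. Each remaining vertex then pays about $D$ bits for its edges to $U$. For the same price it can be placed in one of about $\sqrt h$ small classes, and this makes the edges outside $U$ almost free.

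\begin{prop}\label{pr:greedy}
If $D\leq d\leq\ln^3h$ and $H\sim\HH(h,d)$, then whp
\[-\log_2\lambda(H)\leq\Bigl(D-\frac{D^2}{2d}+o(D)\Bigr)h.\]
\end{prop}

\begin{proof}
Fix a set $U$ of size $\lfloor hD/d\rfloor$ and expose only the edges meeting $U$. Whp all degrees are below $\ln^4h$. So we can partition $U$ into $r=O(\ln^8h)$ independent sets $U_1,\dots,U_r$ such that no vertex of $H$ has two neighbours in one of them. Put $U_{r+1}:=V\sm U$. For $v\in U_i$, let $b(v)$ be the number of neighbours of $v$ in $U_1\cup\dots\cup U_{i-1}$.

We split $U_1,\dots,U_{r+1}$ into classes in this order. At step $i$, a \emph{signature} assigns a colour to each existing class. It \emph{fits} $v\in U_i$ if every edge from $v$ to an existing class has the colour assigned to that class. These edges go to distinct classes, so a random signature fits $v$ with probability $2^{-b(v)}$. Hence for each $b$ there is a list of $\lceil2^{b+1}\ln h\rceil$ signatures such that every $v\in U_i$ with $b(v)=b$ is fitted by one of them. Group these vertices by the first signature that fits. For $i\leq r$ the groups are the new classes. For $i=r+1$, cut each group into as few classes of size at most $\sqrt h/d$ as possible.

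In the resulting partition $\mathcal P$, every block that meets $U$ is monochromatic. The edges outside $U$ have not been exposed, so~\eqref{eq:mix} gives $\mix(\mathcal P)=o(hD)$ whp.

There are $(\ln h)^{O(1)}$ pairs $(i,b)$. Give them equal total weights, and share the weight of each pair equally among its classes. A pair has at most $\lceil2^{b+1}\ln h\rceil$ classes, plus at most $2d\sqrt h$ more when $i=r+1$. By Lemma~\ref{lm:block},
\[-\log_2\lambda(H)\leq\sum_{v\in U}b(v)+\sum_{v\notin U}\max\{b(v),D\}+o(hD).\]
The first sum is $e(H[U])$, which whp is $(1+o(1))hD^2/(2d)$. For $v\notin U$, the variable $b(v)$ is binomial with mean at most $D$, so $\E(b(v)-D)_+\leq\sqrt D$. Thus whp the second sum is at most $(1-D/d)hD+o(hD)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $d\leq\ln^3h$]
Whp $e(H)=(1+o(1))dh/2$, so Theorem~\ref{th:threshold}(i) covers $d\leq D/2$. Let $d\geq D/2$. A binomial variable with mean $\mu$ falls below $\mu-(\mu/\sqrt D+h\sqrt D)$ with probability at most $\ee^{-2h}$. So whp, for every $\beta$, every set of $\beta h$ vertices spans at least $(1-o(1))\beta^2dh/2-o(hD)$ edges. Since $\log_2(1/q)=(1-o(1))D$, Proposition~\ref{pr:sample} gives
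\[-\log_2\lambda(H)\geq(1-o(1))\,h\min_{0\leq\beta\leq1}\Bigl\{\frac{\beta^2d}2+(1-\beta)D\Bigr\}-o(hD).\]
The minimum is $d/2$ if $d\leq D$, and $D-D^2/(2d)$ otherwise. These values are matched by~\eqref{eq:trivial} and Proposition~\ref{pr:greedy}. Finally, $\log_2(d\sqrt h)=(1+o(1))D$ in this range.
\end{proof}

\section{Graphs of intermediate degree}\label{sec:mid}

The remaining cases of Theorem~\ref{th:main} follow from a more precise estimate.

\begin{theo}\label{th:mid}
If $\ln^3h\leq d\leq\sqrt h$ and $H\sim\HH(h,d)$, then whp
\[-\ln\lambda(H)=h\ln\bigl(d\sqrt h\bigr)+O(h\ln\ln h).\]
\end{theo}

We assume this range of $d$ in the next two lemmas, and put $M_j:=d\min\{1,pj^2\}$. Let $e_R(A,A')$ and $e_B(A,A')$ count the red and the blue edges between $A$ and $A'$. The first lemma says that large classes force many conflicts of colour.

\begin{lemma}\label{lm:disc}
There is a constant $C_1$ such that whp the following holds. If $r,j\geq2$ and $rjM_j\geq C_1h\ln h$, then any disjoint $j$-sets $A_1,\dots,A_r\subseteq V$ satisfy
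\[\sum_{i<i'}\min\{e_R(A_i,A_{i'}),e_B(A_i,A_{i'})\}\geq\frac{r^2j^2M_j}{C_1h}.\]
\end{lemma}

\begin{proof}
Let $\ell:=\min\{j^2,\lfloor1/p\rfloor\}$. In each $A_i\times A_{i'}$ fix $\lfloor j^2/\ell\rfloor$ disjoint groups of $\ell$ pairs. A group contains both colours with probability at least $\ell(\ell-1)(p/2)^2(1-p)^{\ell-2}\geq(p\ell)^2/24$. The number of such groups is a lower bound for the sum, and it is binomial with mean $\Omega(r^2j^2M_j/h)$. If $C_1$ is large, it falls below half its mean with probability at most $h^{-2rj}$. There are at most $h^{rj}$ choices of the sets, and we sum over $r$ and $j$.
\end{proof}

\begin{lemma}\label{lm:amb}
Let $H$ be as in Lemma~\ref{lm:disc} and let $j_0:=\lceil\sqrt{h\ln h}/d\rceil$. Then every state $\nu$, on any host, satisfies
\[\amb(\nu)\leq\ln j_0+O\Bigl(1+\frac{\err(\nu)}{\ln h}\Bigr).\]
\end{lemma}

\begin{proof}
Given $(\bv,\by)$, choose $\bz$ uniformly in $[0,\nu_{\bv}(\by)]$ and let $J:=\{v:\nu_v(\by)\geq\bz\}$. Conditional on $(\by,\bz)$, the vertex $\bv$ is uniform on $J$. We claim that for all $j\geq2$,
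\begin{equation}\label{eq:tail}
\beta:=\PP(|J|\geq2j)=O\Bigl(\frac jh+\frac{\ln h}{M_j}+\sqrt{\frac{\err(\nu)}{M_j}}\Bigr).
\end{equation}
Put $r:=\lfloor\beta h/(64j)\rfloor$. If $r<2$ or $rjM_j<C_1h\ln h$, then one of the first two terms bounds $\beta$. So we may assume that Lemma~\ref{lm:disc} applies.

Sample $(\by,J)$ conditioned on $|J|\geq2j$, and then take a uniform $2j$-subset of $J$. Repeat this independently to obtain $(y_i,A_i)$ for $i\in[4r]$. For all $y$ and $v$,
\begin{equation}\label{eq:marg}
\PP(y_i=y,\ v\in A_i)=\frac{2j}\beta\,\PP(\by=y,\ \bv=v,\ |J|\geq2j)\leq\frac{2j}{\beta h}\nu_v(y).
\end{equation}
In particular, a given element of $A_i$ lies in one of the other sets with probability at most $1/8$. So the probability that more than $j$ elements of $A_i$ do so is at most $1/4$. By Markov's inequality, with probability at least $2/3$ some $r$ of the sets $A_i$ contain pairwise disjoint $j$-subsets.

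Let $Y$ count the tuples $(i,i',u,v)$ with $i<i'$, $u\in A_i$, $v\in A_{i'}$ and $uv\in E(H)$ such that $(y_i,y_{i'})$ is wrong for $uv$. Each pair $(y_i,y_{i'})$ is wrong for all red edges or for all blue edges. Thus Lemma~\ref{lm:disc} and~\eqref{eq:marg} give
\[\frac23\cdot\frac{r^2j^2M_j}{C_1h}\leq\E Y\leq\binom{4r}2\Bigl(\frac{2j}{\beta h}\Bigr)^2\cdot2h\err(\nu),\]
which proves~\eqref{eq:tail}.

Order $V$ by decreasing $\nu_v(\by)$, and let $R$ be the rank of $\bv$. Then $R\leq|J|$. By~\eqref{eq:gibbs} with $w(k)=\min\{1,j_0^2/k^2\}$,
\[\amb(\nu)\leq\Ent(R)\leq\ln(2j_0)+2\,\E\Bigl(\ln\frac R{j_0}\Bigr)_+\leq\ln j_0+3+2\sum_{i\geq0}\PP(|J|\geq2^{i+1}j_0).\]
Only the $O(\ln h)$ terms with $2^ij_0\leq h$ can be nonzero. For $j=2^ij_0$ we have $M_j\geq\min\{\ln^3h,4^i\ln h\}$. So by~\eqref{eq:tail} the sum is $O(1+\sqrt{\err(\nu)/\ln h})$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mid}]
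Fix a partition of $V$ into $O(d\sqrt h)$ classes of size at most $\sqrt h/d$, and give the classes equal weights. Lemma~\ref{lm:block} and~\eqref{eq:mix} give the required lower bound on $\lambda(H)$.

For the upper bound, let $t(H,G)>0$ and apply Lemma~\ref{lm:pin} to a uniformly random homomorphism $X$, so that $\KL(X)=-\ln t(H,G)$. Lemma~\ref{lm:amb} gives $g\leq\ln j_0+O(1+|g'|/\ln h)$. On the interval where $g>0$, the integral of $|g'|$ is at most $\ln h$, since $g(0)\leq\ln h$. Hence
\[\ln h+\frac1h\ln t(H,G)=\int_0^1g\leq\ln j_0+O(1).\]
That is, $t(H,G)^{1/h}=O\bigl(\sqrt{\ln h}/(d\sqrt h)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:threshold}(ii)]
Section~\ref{sec:sparse} and Theorem~\ref{th:mid} give Theorem~\ref{th:main} for $d\leq\sqrt h$. For larger $d$, couple $\HH(h,d)$ so that it contains $\HH(h,\sqrt h)$, and use Fact~\ref{fact} and~\eqref{eq:trivial}.

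If $D\leq d\leq\ln^3h$, then $\Phi/(d/2)=1-(1-D/d)^2+o(1)$. For larger $d$ this ratio is $o(1)$. Theorem~\ref{th:threshold}(ii) follows.
\end{proof}

\section{Dense graphs}\label{sec:dense}

We deduce Theorem~\ref{th:exact} from a deterministic statement. Let $C_0$ be a sufficiently large absolute constant. Two pairs of vertices \emph{clash} if they are edges of $H$ with different colours. A \emph{witness} for $\{u,v\}$ is a vertex $w$ such that $uw$ and $vw$ clash.

\begin{defn}[Rigid]
A red-blue graph on $h$ vertices is \emph{rigid} if the following hold.
\begin{enumerate}
\item[(R1)] Every pair of distinct vertices has at least $C_0\ln^2h$ witnesses.
\item[(R2)] Let $b\geq1$, let $u_1,v_1,\dots,u_b,v_b$ be distinct vertices, and let $T$ be a set of at most $160b$ vertices. Then some $\{u_i,v_i\}$ has a witness outside $T$, or $u_iu_{i'}$ and $v_iv_{i'}$ clash for some $i\neq i'$.
\end{enumerate}
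\end{defn}

\begin{theo}\label{th:rigid}
If $h$ is sufficiently large and $H-R$ is rigid for every $R\subseteq V$ with $|R|\leq2$, then the conclusions of Theorem~\ref{th:exact} hold for $H$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
We have $p^2h\geq C^2\ln^2h$, and two given pairs clash with probability $p^2/2$. For large $C$, the Chernoff bound shows that (R1) fails with probability $o(h^{-2})$.

Fix the data in (R2). If $b\leq h/400$, there are at least $h/2$ vertices outside $T$ and the $b$ pairs, and these give $bh/2$ independent chances of a witness. Otherwise there are $\binom b2\geq bh/1000$ independent chances of a clash. In both cases the failure probability is at most $\exp(-p^2bh/2000)$. There are at most $h^{163b}$ choices of the data, so (R2) also fails with probability $o(h^{-2})$. The same estimates hold for each $H-R$, so whp Theorem~\ref{th:rigid} applies.
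\end{proof}

\subsection{Stability}

In this subsection $H$ is rigid. The \emph{defect} of a state is $\df(\nu):=\err(\nu)+\wst(\nu)$. Let
\[\delta(\nu):=1-\frac1h\sum_y\max_v\nu_v(y)\]
be the probability that the best guess of $\bv$ from $\by$ is incorrect. Apply~\eqref{eq:gibbs} for each value of $\by$, with weight $1$ on the best guess and $h^{-22}$ elsewhere. This gives
\begin{equation}\label{eq:fano}
\amb(\nu)\leq h^{-21}+22\,\delta(\nu)\ln h.
\end{equation}

\begin{lemma}\label{lm:one}
Every state satisfies $\delta(\nu)\leq4\err(\nu)/(C_0\ln^2h)$.
\end{lemma}

\begin{proof}
Let $s_v(y):=\sum_{w\in N(v)}\nu_w(\{z:(y,z)\text{ is wrong for }vw\})$. Each witness for $\{u,v\}$ contributes at least $1$ to $s_u(y)+s_v(y)$. So for each $y$, at most one $v$ has $s_v(y)<\frac12C_0\ln^2h$. Therefore
\[2h\err(\nu)=\sum_{y,v}\nu_v(y)s_v(y)\geq\tfrac12C_0\ln^2h\cdot h\,\delta(\nu).\qedhere\]
\end{proof}

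A state $\nu$ defines disjoint sets $P_v(\nu):=\{y:\nu_v(y)>h\bar\nu(y)/2\}$. We now show that all states of small defect are concentrated on nearly the same sets.

\begin{lemma}\label{lm:two}
For any states $\nu$ and $\nu'$,
\[\frac1h\sum_v\nu'_v\bigl(\Omega\sm P_v(\nu)\bigr)\leq6000\bigl(\df(\nu)+\df(\nu')\bigr).\]
\end{lemma}

\begin{proof}
Put $\Lambda:=\df(\nu)+\df(\nu')$. Let $B:=\{y:n\bar\nu(y)\notin[\frac12,2]\}$, define $B'$ in the same way from $\nu'$, and let $\Omega_0:=\Omega\sm(B\cup B')$. The waste of $\nu$ is the average over $y$ of $s\ln s-s+1$, where $s=n\bar\nu(y)$. This function is nonnegative, and it is at least $(s+1)/10$ outside $[\frac12,2]$. So $\bar\nu(B)+|B|/n\leq10\wst(\nu)$, and likewise for $\nu'$. It follows that
\[\bar\nu'(\Omega\sm\Omega_0)\leq\bar\nu'(B')+2|B|/n\leq20\Lambda.\]
Define
\[\pi(u,v):=\sum_{y\in\Omega_0}\frac{\nu'_u(y)\nu_v(y)}{h\bar\nu(y)}\qquad\text{and}\qquad\rho:=\sum_{u\neq v}\pi(u,v).\]
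Row $u$ of $\pi$ has sum $\nu'_u(\Omega_0)\leq1$, and each column has sum at most $4$. A point $y\in\Omega_0\sm P_u(\nu)$ contributes at least $\nu'_u(y)/2$ to the off-diagonal entries of row $u$. Thus
\begin{equation}\label{eq:mis}
\sum_u\nu'_u\bigl(\Omega\sm P_u(\nu)\bigr)\leq20h\Lambda+2\rho.
\end{equation}
Moreover, $T:=\{w:\pi(w,w)<\frac12\}$ has size at most $2\sum_w(1-\pi(w,w))\leq40h\Lambda+2\rho$.

Let $Q$ be the sum of $\pi(u,v)\pi(u',v')$ over all $(u,v,u',v')$ such that $uu'$ and $vv'$ clash. Expand $Q$ as a sum over $y,y'\in\Omega_0$. In each term, $(y,y')$ is wrong for $uu'$ or for $vv'$. Summing over $v,v'$ in the first case and over $u,u'$ in the second, we get
\[Q\leq2h\err(\nu')+16\cdot2h\err(\nu)\leq32h\Lambda.\]

To bound $Q$ from below, select each ordered pair $(u,v)$ with $u\neq v$ independently with probability $\pi(u,v)/20$. Keep the selected pairs that are disjoint from all others. By the bounds on row and column sums, a selected pair is kept with probability at least $\frac12$. So the number $b$ of kept pairs has mean at least $\rho/40$. While more than $|T|/160$ pairs remain, use (R2) to find a clash, and discard one pair involved in it. This yields at least $b-|T|/160$ distinct clashes. Each corresponds to a term of $Q$, where a witness $w\notin T$ corresponds to $u'=v'=w$. The probability that a given clash appears is at most its term. Hence
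\[\frac\rho{40}\leq Q+\frac{|T|}{160}\leq33h\Lambda+\frac\rho{80}.\]
So $\rho\leq2640h\Lambda$, and~\eqref{eq:mis} completes the proof.
\end{proof}

The next lemma combines the previous two. Lemma~\ref{lm:one} forces $g$ to fall quickly, while Lemma~\ref{lm:two} bounds $g(0)$ in terms of the area under $g$. Together they show that this area is tiny.

\begin{lemma}\label{lm:stab}
Let $X$ be a random homomorphism with $\KL(X)\leq h\ln h+\kappa$, where $\kappa\geq h^{-20}$. Then there is a state of defect $O(\kappa/h)$. Moreover, every state $\nu$ satisfies
\[\sum_v\PP\bigl(X_v\notin P_v(\nu)\bigr)=O\bigl(\kappa+h\df(\nu)\bigr).\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:pin}, and put $\Gamma:=\kappa/h+\int_0^1g_+$ and $\tau:=176/(C_0\ln h)\leq1$. By~\eqref{eq:fano} and Lemma~\ref{lm:one}, for all $\theta$,
\begin{equation}\label{eq:ode}
g(\theta)\leq\E\amb(\nu^\theta)\leq\kappa/h+\tau|g'(\theta)|.
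\end{equation}
As $\int_0^1g\geq-\kappa/h$, both the positive and the negative part of $g$ have integral at most $\Gamma$. Since $g$ is non-increasing, $|g|\leq4\Gamma$ on $[\frac14,\frac34]$, and some $\theta$ in this interval has $|g'(\theta)|\leq16\Gamma$. For this $\theta$ we have $\E\err(\nu^\theta)\leq32\Gamma$ and $\E\wst(\nu^\theta)=\E\amb(\nu^\theta)-g(\theta)\leq21\Gamma$. So $\E\df(\nu^\theta)\leq53\Gamma$. Lemma~\ref{lm:two} with $\nu'=\nu^\theta$ and Lemma~\ref{lm:pin}(iv) now give, for every state $\nu$,
\begin{equation}\label{eq:close}
\delta(\nu^0)\leq\frac1h\sum_v\PP\bigl(X_v\notin P_v(\nu)\bigr)\leq6000\bigl(\df(\nu)+53\Gamma\bigr).
\end{equation}
It remains to show that $\Gamma=O(\kappa/h)$.

Use~\eqref{eq:close} with a state $\nu$ of defect at most $53\Gamma$. Then~\eqref{eq:fano} gives $g(0)\leq\amb(\nu^0)\leq10^8\,\Gamma\ln h$. Integrating~\eqref{eq:ode} over the interval where $g>0$, we obtain
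\[\Gamma\leq\frac{2\kappa}h+\tau\,g(0)_+\leq\frac{2\kappa}h+\frac{176\cdot10^8}{C_0}\,\Gamma.\]
Since $C_0$ is large, $\Gamma\leq4\kappa/h$.
\end{proof}

\subsection{The extremal graphs}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Let $n$ be large in terms of $h$, let $G$ have $\max(H,n)$ copies of $H$, and put $m:=n/h$. Then $t(H,G)\geq\exp(-h^{-20})\lambda(H)$. By~\eqref{eq:trivial}, Lemma~\ref{lm:stab} applies to a uniformly random homomorphism with $\kappa=h^{-20}$. It gives disjoint sets $P_v$ such that all but an $O(h^{-20})$ proportion of homomorphisms lie in $\prod_vP_v$. Enlarge these sets to a partition of $\Omega$. Let $a_v:=|P_v|/m$, and let $\sigma$ be the proportion of $\prod_vP_v$ that consists of homomorphisms. Since $\sum_va_v=h$,
\[\bigl(1-O(h^{-20})\bigr)h^h\lambda(H)\leq\sigma\prod_va_v\leq1.\]
Together with~\eqref{eq:trivial}, this gives the value of $\lambda(H)$ and shows that $|\Aut(H)|=1$. It also gives $\sigma=1-O(h^{-20})$ and $\sum_v(a_v-1-\ln a_v)=O(h^{-20})$. Thus $a_v=1+O(h^{-10})$ for all $v$, and for each edge $uv$ only an $O(h^{-20})$ proportion of $P_u\times P_v$ is wrong for $uv$.

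Say that a map $x$ \emph{misplaces} $v$ if $x_v\notin P_v$.

\medskip
\noindent\textbf{Claim.} \emph{If $|R|\leq2$, then at most $h^{-3}m^{h-|R|}$ homomorphisms of $H-R$ misplace a vertex.}
\medskip

Suppose not, let $X$ be uniform among these homomorphisms, and put $h':=h-|R|$. Then $\KL(X)\leq(h'+3)\ln h\leq h'\ln h'+4\ln h$. Consider the state $\nu$ for $H-R$ in which $\nu_v$ is uniform on $P_v$. It has defect $O(1/h)$, and $P_v(\nu)=P_v$. By Lemma~\ref{lm:stab} for $H-R$ and Markov's inequality, at least half of the homomorphisms in question misplace only $O(\ln h)$ vertices.

We count those that misplace exactly $b$ vertices, where $1\leq b=O(\ln h)$. There are at most $h^{2b}$ ways to choose the misplaced vertices $u$ and the parts $P_{\phi(u)}$ containing their images. By (R1) for $H$, we can pick distinct witnesses $w(u)$ for the pairs $\{u,\phi(u)\}$, none of them misplaced or in $R$. The pair $(x_u,x_{w(u)})$ then lies in $P_{\phi(u)}\times P_{w(u)}$ and is wrong for the edge $\phi(u)w(u)$. These $b$ conditions involve disjoint pairs of vertices. So the count is at most $2m^{h'}O(h^{-18})^b$. Summing over $b$ gives a contradiction, which proves the claim.

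\medskip
For $y\in\Omega$ and $vw\in E(H)$, let $f_{vw}(y)$ be the proportion of $z\in P_w$ for which $(y,z)$ is not wrong for $vw$. Put $f_v(y):=\prod_{w\in N(v)}f_{vw}(y)$. For each witness $w$ of $\{u,v\}$ we have
\begin{equation}\label{eq:quarter}
f_{uw}(y)f_{vw}(y)\leq\tfrac14.
\end{equation}
So by (R1), at most one $v$ has $f_v(y)>h^{-3}$. By Lemma~\ref{lm:twin}, each $y$ lies in at least $(1-o(1))m^{h-1}$ copies of $H$. By the claim, it lies in at most $(1+o(1))\sum_v(f_v(y)+h^{-3})m^{h-1}$ copies. Therefore the sets $V_v:=\{y:f_v(y)\geq0.9\}$ partition $\Omega$. The mean of $f_v$ on $P_v$ is at least $\sigma$, so $|P_v\sm V_v|=O(h^{-20})m$ for every $v$. Hence $|V_v|=(1+O(h^{-10}))m$.

Finally, suppose that $uv\in E(H)$ and that $(y,z)\in V_u\times V_v$ is wrong for $uv$. Change the colour of $yz$. Among the maps with $x_u=y$, $x_v=z$ and $x_w\in P_w$ for all other $w$, a proportion at least $\sigma-0.2-o(1)$ are now injective homomorphisms. So we gain at least $m^{h-2}/2$ copies of $H$.

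A copy that we lose has $x_{u'}=y$ and $x_{v'}=z$ for some $(u',v')\neq(u,v)$. By symmetry, assume $u'\neq u$. By~\eqref{eq:quarter}, (R1) and $f_u(y)\geq0.9$, the product of $f_{u'w}(y)$ over $w\in N(u')\sm\{v'\}$ is at most $h^{-3}$. With the claim for $R=\{u',v'\}$, this shows that $(u',v')$ accounts for at most $3h^{-3}m^{h-2}$ lost copies. The total loss is at most $3m^{h-2}/h$, which contradicts the choice of $G$. So $G$ is a blow-up of $H$ with parts $V_v$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{The threshold for blow-ups}

The range of Theorem~\ref{th:exact} is best possible up to a factor $O(\sqrt{\ln h})$. To see this, let $d=\sqrt{h\ln h}$ and expose the edges at one vertex $u$. Whp $\deg u\leq1.1d$. Each non-neighbour $v$ independently has no witness for $\{u,v\}$ with probability $(1-p/2)^{\deg u}\geq h^{-0.6}$, so whp such a $v$ exists. Apply Lemma~\ref{lm:block} with $\{u,v\}$ as the only non-singleton class. This gives $\lambda(H)\geq4h^{-h}$, and by Fact~\ref{fact} the same holds for smaller $d$. The expected number of pairs without a witness suggests the following.

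\begin{prob}
Do the conclusions of Theorem~\ref{th:exact} hold whenever $d\geq(2+\eps)\sqrt{h\ln h}$, with a weaker error term if necessary?
\end{prob}

\subsection{Lower-order terms}

In the sparse range our results determine only the exponent. They do not say that the random colouring is exactly extremal, and they do not address the particular paths and cycles in~\cite[Problems~9.1 and~9.2]{BGHKS}.

\begin{prob}
Let $H$ be a uniformly random red-blue colouring of the path on $h$ vertices. What is the order of $e(H)+\log_2\lambda(H)$?
\end{prob}

Theorem~\ref{th:exact} does not specify the colours inside the parts, or between parts that correspond to non-adjacent vertices. If $uv\notin E(H)$, the construction can be iterated inside all of $V_u\cup V_v$, which has no analogue for complete $H$. It would be interesting to find the best use of this freedom.

\end{document}
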